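# Urban renewal is a quarter turn: a short proof that dimer Hamiltonians are mutation invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vichitkunakorn proved that the dimer Hamiltonians of any face-weighted bipartite graph on a torus are invariant under mutation. We prove this by multiplying two trinomials and observing that the product has fourfold symmetry. The proof has no case analysis and uses no Kasteleyn signs. We also give short direct proofs of the applications to Q-systems of types A and B, including the Poisson commutativity he conjectured in type B.

## 1. The theorem and earlier proofs

Let $G$ be a finite bipartite graph embedded in $\mathbb R^2/\mathbb Z^2$. Multiple edges and non-contractible faces are allowed. Each face $f$ has a weight $A_f$, a nonzero element of a field. An edge between faces $f$ and $g$ has weight $\mathrm{wt}(e)=1/(A_fA_g)$. The weight of a perfect matching is the product of its edge weights.

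Orient the edges from black to white and fix a perfect matching $M_0$. For any perfect matching $M$, the chain $M-M_0$ is a cycle, with homology class $[M-M_0]\in\mathbb Z^2$. The *Hamiltonians* are
$$H_h(G,M_0)=\sum_{[M-M_0]=h}\frac{\mathrm{wt}(M)}{\mathrm{wt}(M_0)},\qquad h\in\mathbb Z^2 .$$

There are two moves.

* **Shrinking.** Contract both edges at a 2-valent vertex with distinct neighbours. Face weights are unchanged, and $M_0$ loses its edge at that vertex.
* **Urban renewal.** Take a contractible quadrilateral face of weight $x$, with four distinct sides $v_iv_{i+1}$, $i\in\mathbb Z/4$. Let $a_i$ be the weight of the face across $v_iv_{i+1}$. Replace the four sides by an inner square $u_1u_2u_3u_4$ and four legs $u_iv_i$. The inner square gets the weight $x'$, assumed nonzero, given by
$$xx'=a_1a_3+a_2a_4. \tag{1}$$
If $M_0$ contains exactly one side, label the corners so that this side is $v_1v_2$ with $v_1$ black. In $M_0$ it is replaced by $u_1v_1,\ u_2v_2,\ u_3u_4$.

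A *mutation* $\mu$ is an urban renewal followed by shrinking the 2-valent vertices. The main theorem of [V] is the following.

**Theorem 1** ([V, Theorem 4.5]). *If $M_0$ contains exactly one side of the mutated face, then $H_h(\mu G,\mu M_0)=H_h(G,M_0)$ for all $h\in\mathbb Z^2$.*

### Earlier proofs

Urban renewal is due to Kuperberg and Propp [P]; see also Ciucu [C]. Face-weighted versions are in [S, MS], and the version for minimal torus graphs is [GK, Theorem 4.7]. The simplest proofs I know are of two kinds.

1. *Local correspondences*, as in [P, MS, V]. One lists the seven local matchings before the move and the seven after it. One then compares weights under one-to-one, one-to-two and two-to-one correspondences. On a torus, each correspondence must also respect homology.
2. *Elimination in a Kasteleyn matrix*; see [AGPR, LS] for this point of view. This avoids the list, but requires Kasteleyn signs on both graphs. On a torus it also requires the theorem that the sign of a term depends only on its homology class.

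### What is new

The proof in §2 needs neither the correspondences nor the signs. We put the old and new graphs in a form where they differ by a quarter turn. We compute one product, for the old graph only, and see that a quarter turn fixes it. The exchange relation (1) enters in a single coefficient. Homology classes, coinciding corners and coinciding neighbouring faces need no separate treatment.

The ingredients are classical. They are the spider form of the move [GK] and the expression of a permanent as a coefficient in a product of linear forms. Identity (3) below is a sign-free relative of the Plücker relation that underlies [MS]. Its six coefficients are the local sums that earlier proofs tabulate and compare. The contribution here is to replace that comparison by a symmetry.

Section 2 is the entire proof of Theorem 1 and quotes no other result. Sections 3 and 4 treat the Q-systems and are independent of it.

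## 2. Proof of Theorem 1

**Shrinking.** The two edges at a 2-valent vertex have equal weights, and each perfect matching contains exactly one of them. Dropping that edge is a bijection onto the perfect matchings of the shrunken graph. It preserves ratios of weights. It also preserves homology classes, since we only contract an arc. So shrinking and its inverse preserve the Hamiltonians.

**The quarter turn.** Apply inverse shrinking to $G$ at $v_1$ and $v_3$. That is, for $i=1,3$, move the two sides of the face at $v_i$ to a new black vertex $p_i$, and join $p_i$ to $v_i$ through a new white vertex $w_i$. Write $w_2=v_2$ and $w_4=v_4$. In the renewed graph, rename $u_1,u_2,u_3,u_4$ as $w_1,p_2,w_3,p_4$.

It remains to compare these two graphs. They agree, as do their reference matchings, outside the following pictures.

```
          w1                            w1
    a4    |    a1                a4    /  \    a1
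          p1                          /    \
        /    \                       /      \
      w4   x  w2             w4 -- p4   x'   p2 -- w2
        \    /                       \      /
          p3                          \    /
    a3    |    a2                a3    \  /    a2
          w3                            w3

  reference: p1w2, p3w3        reference: p2w2, p4w3
```

**A product formula.** Regard each white vertex $w$ as a commuting variable with $w^2=0$. Fix a lift of each vertex to $\mathbb R^2$. An edge $e=bw$, lifted from the chosen lift of $b$, ends at the chosen lift of $w$ translated by some $h\in\mathbb Z^2$. Put $m(e)=\mathrm{wt}(e)\,z^hw$, where $z^h=z_1^{h_1}z_2^{h_2}$. Then
$$\prod_{b\text{ black}}\ \sum_{e\ni b}m(e)\;=\;\Big(\prod_{e\in M_0}m(e)\Big)\sum_h H_h\,z^h . \tag{2}$$
Indeed, a term on the left chooses one edge at each black vertex, and it survives exactly when these edges form a perfect matching.

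Use the same lifts for the vertices common to the two graphs. Since the face is contractible, we can lift all four $p_i$ into one lift of it. Absorb into the symbol $w_i$ the factor $z^h$ of its copy in that lift; we still have $w_i^2=0$. With $x_1=x_3=x$ and $x_2=x_4=x'$, the factor of $p_i$ in (2) is
$$L_i=\frac{a_iw_{i-1}+x_iw_i+a_{i-1}w_{i+1}}{a_{i-1}a_ix_i}.$$

**The identity.** Multiply out, using $w_i^2=0$ and (1):
$$\begin{aligned}
a_1a_2a_3a_4\;x_1L_1L_3&=\frac{(a_1w_4+x_1w_1+a_4w_2)(a_3w_2+x_1w_3+a_2w_4)}{x_1}\\
&=x_1w_1w_3+x_2w_2w_4+\sum_{i\in\mathbb Z/4}a_{i+2}\,w_iw_{i+1}.
\end{aligned}\tag{3}$$
The shift $i\mapsto i+1$ fixes both relation (1) and the last line. Hence
$$xL_1L_3=x'L_2L_4 .$$

So the move multiplies the left side of (2) by $x/x'$. It does the same to $\prod_{e\in M_0}m(e)$, because the two pictured reference edges contribute $w_2w_3/(a_1a_2a_3x)$ before the move and $w_2w_3/(a_1a_2a_3x')$ after it. Comparing coefficients in (2), every $H_h$ is unchanged. $\qquad\blacksquare$

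## 3. Conserved quantities of Q-systems

Notation now starts afresh. Put $Q_{0,k}=1$. The Q-system of type $A_r$ is
$$Q_{n,k+1}Q_{n,k-1}=Q_{n,k}^2+Q_{n-1,k}Q_{n+1,k}\qquad(1\le n\le r), \tag{4}$$
with $Q_{r+1,k}=1$. In type $B_r$, $r\ge2$, equation (4) holds for $n\le r-1$ with $Q_{r,2k}$ in place of $Q_{r,k}$, and
$$Q_{r,m+1}Q_{r,m-1}=Q_{r,m}^2+Q_{r-1,\lfloor m/2\rfloor}Q_{r-1,\lceil m/2\rceil}.$$
The state at time $k$ is $x_n=Q_{n,k}$, $y_n=Q_{n,k+1}$, except that in type B we take $x_r=Q_{r,2k}$, $y_r=Q_{r,2k+1}$. The initial state consists of indeterminates.

In [V] each system is assigned a graph, described in §3.1. Write $H_j=H_{(0,j)}$ for its Hamiltonians and $H=\sum_jH_jz^j$.

**Theorem 2** ([V, Theorems 5.1 and 6.1, Proposition 6.5]). *In both types, $H$ is independent of $k$. In type B, $H_j=H_{2r-j}$.*

In type A these conserved quantities go back to Di Francesco and Kedem [DK1].

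### 3.1 The graphs and their Hamiltonians

The graphs in [V] are given by drawings; we specify them in words. They lie on a cylinder in the torus, and the complementary face has weight $1$.

A *ladder* consists of columns $1,2,\dots$, each a 2-cycle going round the cylinder. Two rungs join columns $n$ and $n+1$, cutting the band between them into faces of weights $x_n$ and $y_n$. Name an edge by the faces it separates. The two edges of column $n$ are then $(x_{n-1}|y_n)$ and $(y_{n-1}|x_n)$.

**Type A.** The graph is a ladder with $r+1$ columns, and $M_0$ consists of the edges $(x_{n-1}|y_n)$.

**Type B.** Abbreviate $x=x_{r-1}$, $y=y_{r-1}$, $s=x_r$, $t=y_r$. Take two mirror-image ladders, each with $r-1$ columns numbered from the outside.

Between them put a cube. It consists of two 4-cycles $\alpha_1\alpha_2\alpha_3\alpha_4$ (left) and $\beta_1\beta_2\beta_3\beta_4$ (right) going round the cylinder, joined by the edges $\alpha_i\beta_i$. The faces $\alpha_i\alpha_{i+1}\beta_{i+1}\beta_i$ have weights $s,t,s,t$ for $i=1,2,3,4$.

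Rungs join the left ladder to $\alpha_1,\alpha_2$ and the right ladder to $\beta_3,\beta_4$. On each side they create a quadrilateral of weight $y$ and a hexagon of weight $x$. The matching $M_0$ consists of the edges $(x_{n-1}|y_n)$ on the left, the edges $(y_{n-1}|x_n)$ on the right, and $\alpha_2\alpha_3,\ \alpha_4\alpha_1,\ \beta_1\beta_2,\ \beta_3\beta_4$.

**Homology.** Every class has the form $(0,j)$. To find $j$, draw a path along the cylinder through the faces $y_0,x_1,y_1,x_2,\dots$. In type B, continue it across $\alpha_1\alpha_2,\ \alpha_2\beta_2,\ \beta_2\beta_3$ and then through $x_{r-1},y_{r-1},\dots,x_1,y_1,x_0$ on the right.

The path crosses no edge of $M_0$. It enters and leaves each face by adjacent sides, so all crossings have the same sign, which we take to be positive. Thus $j$ is the number of crossed edges in $M$.

**Ladders.** By parity, a matching contains both rungs of a band or neither. So the generating function $P_n$ of the first $n$ columns satisfies
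$$P_{n+1}=(1+zc_{n+1})P_n+zd_nP_{n-1},\qquad c_n=\frac{x_{n-1}y_n}{x_ny_{n-1}},\quad d_n=\frac{x_{n-1}y_{n+1}}{x_ny_n}, \tag{5}$$
where $P_0=1$ and the last term is absent for $n=0$. In type A we have $H=P_{r+1}$. Expanding (5) gives the hard-particle formula of [DK1, V].

Put $\psi_n=x_nP_n$ and $\psi_{-1}=0$. For a Laurent polynomial $f$ in $z$, write
$$\bar f(z)=f(1/z),\qquad |f|^2=f\bar f,\qquad \langle f\rangle=f+\bar f .$$
For the right ladder in type B, the weights $c_n,d_n$ become $1/c_n$ and $d_n/(c_nc_{n+1})$. By (5), its generating function is $z^n\bar P_n/(c_1\cdots c_n)=z^n\bar\psi_n/y_n$.

**The cube.** In type B put $u=\psi_{r-1}$, $p=\psi_{r-2}$, and define $c_r=xt^2/(ys^2)$. A subscript $\pm$ denotes the value at time $k\pm1$, so that
$$ss_+=t^2+xy,\qquad tt_-=s^2+x^2,\qquad tt_+=s_+^2+y^2 .$$
Sort the matchings by which pairs of rungs at the cube they use. This gives
$$H=z^{r-1}\begin{pmatrix}\dfrac ux&\dfrac{zp}{x^2y}\end{pmatrix}
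\begin{pmatrix}(1+zc_r)(1+z/c_r)+z\kappa&\ ys+z\,\dfrac{xt^2+x^2y}{s}\\[2mm] \dfrac{xt^2+x^2y}{s}+zys&\ xyt^2\end{pmatrix}
\begin{pmatrix}\dfrac{\bar u}y\\[3mm] \dfrac{\bar p}{xy^2}\end{pmatrix}. \tag{6}$$
The entries count the $9,3,3,1$ matchings of the cube, relative to the weight of its four reference edges. The vertices $\alpha_1,\alpha_2$ are removed in the second row, and $\beta_3,\beta_4$ in the second column. The term
$$\kappa=\frac{2x^2}{s^2}+\frac{2xy}{t^2}+\frac{x^3y}{s^2t^2}$$
counts the five matchings of the full cube that use edges $\alpha_i\beta_i$. For $r=2$, formula (6) gives the Hamiltonians printed in [V, Example 6.4].

Multiplying out,
$$x^2y^2z^{-r}H=\big(g+xy\langle z\rangle\big)|u|^2+\big\langle(xs_++zys)\,p\bar u\big\rangle+t^2|p|^2, \tag{7}$$
where $g=xy(c_r+c_r^{-1}+\kappa)$. The three relations for $s_+,t_-,t_+$ give
$$g=\frac{x^2s_+^2+2x^2y^2+y^2s^2}{t^2}=\frac{x^2t^2+2x^3y+y^2t_-^2}{s^2}=\frac{y^2t^2+2xy^3+x^2t_+^2}{s_+^2}. \tag{8}$$
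The right side of (7) is fixed by $z\mapsto1/z$. This proves $H_j=H_{2r-j}$.

### 3.2 Conservation

The following relations are a form of the standard linear problem for Hirota's equation; compare [KLWZ].

**Lemma 3.** *Let $T_{n,k}$ satisfy (4) for $1\le n\le N$, with $T_{0,k}=1$ and $T_{n,k}\neq0$ for $n\le N$. Let $\psi_{n,k}$ be $\psi_n$, as defined by (5), at $x_i=T_{i,k}$, $y_i=T_{i,k+1}$. Then for $0\le n\le N$,*
$$\begin{aligned}
T_{n,k+1}\psi_{n,k-1}&=T_{n,k}\psi_{n,k}+T_{n+1,k}\psi_{n-1,k},\\
T_{n,k}\psi_{n,k+1}&=T_{n,k+1}\psi_{n,k}+zT_{n+1,k+1}\psi_{n-1,k}.
\end{aligned}\tag{9}$$

*Proof.* The case $n=0$ is trivial. Assume (9) for some $n<N$ and all $k$. Recurrence (5) reads
$$x_ny_n\psi_{n+1}=x_{n+1}y_n\psi_n+zx_ny_{n+1}\psi_n+zx_{n+1}y_{n+1}\psi_{n-1}.$$
Eliminate $\psi_{n-1}$ by the first relation of (9) at time $k$, and by the second at time $k-1$. We get
$$T_{n,k}\begin{pmatrix}\psi_{n+1,k}\\ \psi_{n+1,k-1}\end{pmatrix}=\begin{pmatrix}T_{n+1,k}&T_{n+1,k+1}\\ T_{n+1,k-1}&T_{n+1,k}\end{pmatrix}\begin{pmatrix}\psi_{n,k}\\ z\psi_{n,k-1}\end{pmatrix}.$$
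By (4), the determinant is $-T_{n,k}T_{n+2,k}$. Multiplying by the adjugate gives (9) for $n+1$. $\square$

*Proof of conservation in Theorem 2.* In type A, take $T=Q$, $N=r+1$ and $T_{r+2,k}=0$. At $n=r+1$, the relations (9) say that $H=\psi_{r+1,k}$ is independent of $k$.

In type B, take $N=r-1$, with $T_{n,k}=Q_{n,k}$ for $n<r$ and $T_{r,k}=Q_{r,2k}$. Then (9) gives
$$yu_-=xu+sp,\qquad xu_+=yu+zs_+p .$$
Consider the following quantity $F$ and its value $F_+$ one time step later:
$$F=\frac{t^2|u_-|^2+t_-^2|u|^2+\langle(x^2+zs^2)\,u_-\bar u\rangle}{x^2s^2},$$
$$F_+=\frac{t^2|u_+|^2+t_+^2|u|^2+\langle(y^2+z^{-1}s_+^2)\,u_+\bar u\rangle}{y^2s_+^2}.$$
Substitute for $u_-$ and $u_+$. In both $x^2y^2F$ and $x^2y^2F_+$, the coefficient of $|p|^2$ is $t^2$. The coefficient of $p\bar u$ is $xs_++zys$, because $t^2+xy=ss_+$. The coefficient of $|u|^2$ is $g+xy\langle z\rangle$, by (8).

So (7) gives $F=z^{-r}H=F_+$ at every time, and $H$ is conserved. $\blacksquare$

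## 4. Poisson commutativity

Let $C$ be the Cartan matrix, with $C_{r,r-1}=-2$ in type B. Put $(A_1,\dots,A_{2r})=(x_1,\dots,x_r,y_1,\dots,y_r)$. The bracket of [V] is
$$\{\log A_i,\log A_j\}=-(B^{-1})_{ij},\qquad B=\begin{pmatrix}C-C^T&C^T\\-C&0\end{pmatrix}.$$

**Theorem 4.** *In types A and B, $\{H_i,H_j\}=0$ for all $i,j$.*

Type A is [V, Theorem 5.11], and type B is [V, Conjecture 6.6]. Commuting conserved quantities for the quantum Q-systems of all classical types were later constructed from Macdonald theory [DK2], so integrability in type B is known. I know of no earlier proof for the dimer Hamiltonians themselves. We use Moser's idea [M] of evaluating a conserved bracket at infinite time.

*Proof.* The bracket $\{H_i,H_j\}$ is a Laurent polynomial, so it suffices to work with positive real states.

**Coordinates.** Put
$$\rho_n=y_n/x_n,\qquad Y_n=\prod_m x_m^{-C_{nm}} .$$
Then $(\log\rho,\log Y)=S\log A$, and $S^TJS=B$, where
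$$S=\begin{pmatrix}-I&I\\-C&0\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
Hence $S(-B^{-1})S^T=J$. So $\{\log\rho_m,\log Y_n\}=\delta_{mn}$, and the $\rho$'s commute with each other, as do the $Y$'s.

**The Hamiltonians are polynomial in $Y$.** Work up to Laurent monomials in $\rho$. Then $c_n$ equals $1$ and $d_n$ equals $Y_n$. In (6), each pair of rungs at the cube contributes $Y_{r-1}/(xs)$. Each monomial of a matrix entry equals $(xs)^\nu Y_r^i$, where $\nu$ is the number of these pairs used and $i\ge0$.

Thus $H_j\in\mathbb Z[\rho^{\pm1},Y]$. By the form of the bracket, $\{H_i,H_j\}$ lies in the ideal of this ring generated by $Y_1,\dots,Y_r$.

**The evolution preserves the bracket.** Put $\tau_n=1$, except that $\tau_r=2$ in type B. Let $D$ fix $\rho$ and multiply each $x_n$ by $\rho_n^{\tau_n/2}$. It adds $-\frac12C\operatorname{diag}(\tau)\log\rho$ to $\log Y$. Since $C\operatorname{diag}(\tau)$ is symmetric, $D$ preserves the bracket.

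Let $K_n$ multiply $\rho_n$ by $1+Y_n$ and fix all the $Y$'s and the other $\rho$'s. It also preserves the bracket. The Q-system says that one time step is
$$K_1\cdots K_r\,D\,D\quad\text{in type A},\qquad K_1\cdots K_r\,D\,K_r\,D\quad\text{in type B}.$$
In type B, for example, the first $D$ makes $x_r=t$ and $Y_r=xy/t^2$. Then $K_r$ makes $\rho_r=s_+/t$, the second $D$ makes $x_r=s_+$, and the last $K_r$ makes $\rho_r=t_+/s_+$.

By Theorem 2, $\{H_i,H_j\}$ is therefore constant along orbits.

**The limit.** Along a positive orbit,
$$\rho_n(k+1)\ge\rho_n(k)\,\big(1+Y_n(k+1)\big).$$
Each of $c_1,\dots,c_r$ is a term of the conserved sum $H_1$, all of whose terms are positive. So $\rho_n^{\tau_n}=c_1\cdots c_n\le H_1^n$. Hence each $\rho_n(k)$ increases to a finite positive limit, which forces $Y_n(k)\to0$.

It follows that $\{H_i,H_j\}$ tends to $0$ along the orbit. Being constant, it is $0$. $\blacksquare$
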